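\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{theomain}{Theorem}
\renewcommand{\thetheomain}{\Alph{theomain}}
\newtheorem{coromain}[theomain]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}
\newtheorem{ques}[theo]{Question}

\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Cob}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lop}{\mathscr{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ent}{\mathrm{h}}
\newcommand{\htop}{\mathrm{h}_{\mathrm{top}}}
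\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}

\title{The collapse of the variance metric\\ on the space of Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gibbs measures of an expanding dynamical system form a Banach manifold, on
which the asymptotic variance defines a weak Riemannian metric. Divided by the
entropy, it becomes McMullen's pressure metric.

We prove that both metrics satisfy an $h$-principle with no shortness condition:
every continuous family of normalized potentials, parametrized by any compact
Riemannian manifold, is a uniform limit of smooth \emph{isometric} immersions.
The geodesic distance vanishes identically, there is no non-constant geodesic,
and there is no Levi-Civita connection. For a mixing subshift of finite type we
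measure this collapse on the finite-dimensional manifolds of $n$-step Markov
measures. In the variance metric their diameter is $e^{-n\htop/2}$ up to
polynomial factors, the distance between two given measures decays at an
exponential rate given by ergodic optimization, and the sectional curvature of
every fixed plane is $n/2+O(1)$.
\end{abstract}

\section{Introduction}

This article is about the global Riemannian geometry of the space of Gibbs
measures. The metric is the Hessian of the pressure, studied on the whole space
of potentials by Giulietti, Kloeckner, Lopes and Marcon \cite{GKLM}. Up to a
conformal factor it is the pressure metric, from which one recovers the
Weil--Petersson metric \cite{McM} and builds metrics on higher Teichm\"uller
spaces \cite{BCLS}. One would like to know how far apart two Gibbs measures are,
what the shortest paths between them look like, and how the space is curved.
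Our answers are the following:
\begin{itemize}
\item a uniformly small perturbation of a family of Gibbs measures can give it
  any Riemannian metric whatsoever (Theorem \ref{main:flex}), and any two Gibbs
  measures are at distance zero (Corollary \ref{main:zero} and, for flows,
  Theorem \ref{main:flows});
\item there are no geodesics, even locally (Theorem \ref{main:geod});
\item among Markov measures of memory $n$, distances are exponentially small,
  with an exponent that we compute exactly (Theorem \ref{main:rate});
\item the curvature of every fixed plane tends to $+\infty$ with the memory,
  at a universal speed (Theorem \ref{main:curv}).
\end{itemize}

\subsection{The variance metric and the pressure metric}

We work in the framework of \cite{GKLM}, recalled in Section \ref{sec:prelim}.
It consists of a finite-to-one map $T:\Omega\to\Omega$ and a Banach algebra $\X$
of potentials on which the transfer operators
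\[\Lop_Af(x)=\sum_{Ty=x}e^{A(y)}f(y)\qquad(A\in\X)\]
have a spectral gap. The main examples are H\"older potentials over a mixing
subshift of finite type, or over an expanding map of a closed connected manifold.

Let $P(A)$ be the logarithm of the leading eigenvalue of $\Lop_A$, let $\mu_A$
be the Gibbs measure and $\ent(A)$ its entropy. Let $\Cob$ be the space of
functions $c+f-f\circ T$ with $c\in\R$ and $f\in\X$. Gibbs measures are
parametrized by $\Q=\X/\Cob$, or equivalently by the manifold $\N$ of normalized
potentials, those for which $\Lop_A\one=\one$. We always assume $\Q\ne\{0\}$.
The \emph{variance metric} is $g_A=\langle\cdot,\cdot\rangle_A=D^2P_A$. If
$\zeta$ and $\eta$ have zero mean for $\mu_A$, then
\begin{equation}\label{eq:cov}
\langle\zeta,\eta\rangle_A=\int\zeta\eta\,\dd\mu_A
+\sum_{k\ge1}\int\big(\zeta\cdot\eta\circ T^k+\eta\cdot\zeta\circ T^k\big)\dd\mu_A .
\end{equation}
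The \emph{pressure metric} is $\tilde g=g/\ent$. Both are analytic, and positive
definite on every tangent space of $\N$.

\subsection{An $h$-principle and the vanishing of the distance}

Here is our main result.

\begin{theomain}\label{main:flex}
Let $(M,g_0)$ be a compact smooth Riemannian manifold, possibly with boundary,
let $F:M\to\N$ be continuous and let $\delta>0$. There is a smooth immersion
$F_1:M\to\N$ such that
\[F_1^*g=g_0\qquad\text{and}\qquad\sup_{s\in M}\|F_1(s)-F(s)\|_\infty\le\delta .\]
The same statement holds with $\tilde g$ in place of $g$.
\end{theomain}

No relation between $F$ and $g_0$ is assumed. In the theorems of Nash and Gromov
\cite{Gromov} the initial map has to be short, and in a finite-dimensional target
this cannot be avoided. The new fact is that in $\N$ every map is uniformly close
to arbitrarily short ones (Proposition \ref{prop:short}); Gromov's theorem then
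makes them isometric. Isometric embedding theorems were used in information
geometry by L\^e \cite{Le}, to show that abstract statistical manifolds are
realized by statistical models.

The same shortening procedure, applied to a path, gives the following.

\begin{coromain}\label{main:zero}
The geodesic distances of $g$ and $\tilde g$ vanish identically. More precisely,
any continuous path in $\N$ is, up to parametrization, uniformly close to smooth
paths with the same endpoints and arbitrarily small length.
\end{coromain}

The metrics of \cite{BCLS} are pulled back from a space of functions over a flow
rather than a map. The distance vanishes there too, by a separate argument.

\begin{theomain}\label{main:flows}
For a transitive Anosov flow on a closed manifold, the pressure metric on
cohomology classes of H\"older functions of zero pressure has identically zero
geodesic distance.
\end{theomain}

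The reason behind these results is phase coexistence. Consider a process that
follows one Gibbs measure for a very long time, then switches to another.
Changing the odds of the phases changes the invariant measure a lot, but affects
only the rare switches, so it costs almost no variance. No potential in $\X$ has
a phase transition, but some come arbitrarily close to having one.

That continuous potentials can have prescribed coexisting phases goes back to
Israel \cite{Israel}. Shortcuts caused by coexistence were found for
finite-dimensional pressure metrics by Aougab, Clay and Rieck \cite{ACR} on Outer
space, and by Blayac, Hamenst\"adt, Marty and Monti \cite{BHMM} on Hitchin
components. There, some points of the completion get identified and some sets
become bounded, while the distance itself stays non-degenerate. Vanishing
distances are known for other weak metrics, notably the $L^2$ metrics on spaces
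of submanifolds and diffeomorphisms studied by Michor and Mumford \cite{MM}.

\subsection{Geodesics}

The short paths of Corollary \ref{main:zero} leave small balls of $\X$, so that
one could still hope for a local theory. We call \emph{geodesic} a $C^1$ path in
$\N$ which is a critical point of the energy with fixed endpoints.

\begin{theomain}\label{main:geod}
Every geodesic of $g$ or of $\tilde g$ is constant. Neither metric has a
Levi-Civita connection on any non-empty open subset of $\N$.
\end{theomain}

This contradicts the existence theorem for geodesics stated by Lopes and Ruggiero
in \cite{LR2}. That paper and the curvature computations of \cite{LR1} use a
differentiation rule which does not hold in the generality needed; see Remark
\ref{rema:LR}.

\subsection{Markov measures: speed of the collapse and curvature}

Let now $T$ be a mixing subshift of finite type with topological entropy
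$\htop>0$, and let $\X$ be a space of H\"older functions. The fully supported
$n$-step Markov measures form a finite-dimensional submanifold $\M_n\subset\N$,
on which $g$ is the Fisher metric of information geometry \cite{Nagaoka}. Let
$d_n$ and $\tilde d_n$ be the Riemannian distances of $(\M_n,g)$ and
$(\M_n,\tilde g)$.

For $A\in\X$, let $A^{(n)}\in\M_n$ be the Markov measure that agrees with $\mu_A$
on cylinders of length $n+1$. It is $\mu_A$ itself when $\mu_A$ is Markov and $n$
is large. Set
\[\beta(A)=P(A)-\min_\nu\int A\,\dd\nu ,\]
where $\nu$ ranges over the invariant probability measures.

\begin{theomain}\label{main:rate}
There is a constant $K$ such that, for all large $n$,
\[K^{-1}n^{-1}e^{-n\htop/2}\le\diam(\M_n,d_n)\le K\,n^{3/2}e^{-n\htop/2}.\]
Moreover, whenever $\mu_A\ne\mu_B$,
\[\lim_{n\to\infty}\frac1n\log d_n\big(A^{(n)},B^{(n)}\big)
 =-\frac12\min\big(\beta(A),\beta(B)\big),\]
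and $\tilde d_n$ has the same exponential rate.
\end{theomain}

For example, the Bernoulli measures on two symbols with distinct parameters
$p,p'\in(0,\frac12]$ are at distance $\max(p,p')^{n/2+o(n)}$ in $\M_n$. The
exponent does not see how close the two measures are to each other. The cheapest
way to leave a Gibbs measure is to grow a new phase from its least likely
periodic orbits.

In \cite[Section 8]{GKLM} the curvature of $\M_1$ is computed for the shift on
two symbols. It is positive for $g$ and takes both signs for $\tilde g$. With a
long memory the answer is the same for all subshifts, all points and all planes.

\begin{theomain}\label{main:curv}
Let $A\in\M_m$ and fix a plane tangent to $\M_m$ at $A$. For $n\ge m$, let $K_n$
and $\tilde K_n$ be its sectional curvatures in $(\M_n,g)$ and $(\M_n,\tilde g)$.
Then $(K_n)$ is non-decreasing, and there are $\kappa,\tilde\kappa\in\R$ and
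$\theta<1$ such that
\[K_n=\frac n2+\kappa+O(\theta^n),\qquad
  \tilde K_n=\ent(A)\,\frac n2+\tilde\kappa+O(\theta^n).\]
\end{theomain}

In this sense $\N$ has constant curvature $+\infty$. This fits the link between
vanishing distance and unbounded positive curvature suggested in \cite{MM}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $S_kA=\sum_{j<k}A\circ T^j$ and $|\zeta|_A^2=\langle\zeta,\zeta\rangle_A$.
The letters $c$ and $K$ denote positive constants that may change from line to
line.

\subsection{Working hypotheses}

The space $\Omega$ is compact metric and $T$ is finite-to-one. We assume the
first five hypotheses of \cite{GKLM}:
\begin{itemize}
\item[(H1)] $\X$ is a Banach algebra of bounded Borel functions containing the
  constants, its norm controls $\|\cdot\|_\infty$, and $\log f\in\X$ whenever
  $f\in\X$ and $\inf f>0$;
\item[(H2)] $f\mapsto f\circ T$ and $\Lop_0$ are bounded operators on $\X$;
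\item[(H3)] for each $A\in\X$, the operator $\Lop_A$ has an eigenfunction
  $f_A\in\X$ with $\inf f_A>0$, and its dual has an eigenprobability $\nu_A$,
  both for the eigenvalue $e^{P(A)}$;
\item[(H4)] on $\ker\nu_A$, the spectral radius of $\Lop_A$ is less than $e^{P(A)}$;
\item[(H5)] a non-negative function in $\X$ with zero integral for $\nu_A$ is zero.
\end{itemize}
The Gibbs measure is the invariant probability $\mu_A$ proportional to
$f_A\nu_A$. The normalization of $A$ is
$N(A)=A+\log f_A-\log f_A\circ T-P(A)$, and $\ent(A)=-\int N(A)\,\dd\mu_A$. In the
main examples this is the metric entropy. When $A\in\N$, we have
$\int\Lop_Af\,\dd\mu_A=\int f\,\dd\mu_A$.

\subsection{Differential calculus}

We use the following results of \cite[Theorems A, C, D, Corollary B and Section
7.3]{GKLM}. The subspace $\Cob$ is closed. The set $\N$ is an analytic
submanifold, and $T_A\N=\ker\Lop_A$ is a complement of $\Cob$. The map $N$ is
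analytic and induces a diffeomorphism $\Q\to\N$, by which we identify these two
spaces. The leading eigendata are analytic in $A$, and $DP_A=\mu_A$. Hence the
functions $G_\varphi(A)=\int\varphi\,\dd\mu_A$ satisfy
\begin{equation}\label{eq:DG}
D(G_\varphi)_A(\zeta)=\langle\varphi,\zeta\rangle_A,\qquad
D^2(G_\varphi)_A(\zeta,\eta)=D^3P_A(\zeta,\eta,\varphi).
\end{equation}
The form $\langle\cdot,\cdot\rangle_A$ is positive semi-definite with kernel
$\Cob$. For $A\in\N$ and $\zeta\in\ker\Lop_A$,
\begin{equation}\label{eq:tangent}
\langle\varphi,\zeta\rangle_A=\sum_{k\ge0}\int\varphi\cdot\zeta\circ T^k\,\dd\mu_A ,
\end{equation}
which reduces to $\int\varphi\zeta\,\dd\mu_A$ if $\varphi\in\ker\Lop_A$ too. Finally,
\begin{equation}\label{eq:Dh}
D\ent_A(\zeta)=-\langle A,\zeta\rangle_A .
\end{equation}

To pass from $g$ to $\tilde g$ we need a lower bound on the entropy.

\begin{lemm}\label{lemm:entropy}
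For each $R$, the entropy is bounded below by a positive constant on
$\{A\in\N:\|A\|_\infty\le R\}$.
\end{lemm}

\begin{proof}
Suppose that for every $k$ some point $x_k$ has a single preimage $y_k$ under
$T^k$. For $A\in\N$ and $f\in\X$ we then have $\Lop_A^kf(x_k)=f(y_k)$, so
$\int f\,\dd\mu_A=\lim f(y_k)$ by (H4). Thus $DP$ is constant and $\Q=\{0\}$,
which we have excluded.

So there is a $k$ for which each point has at least two preimages under $T^k$.
The weights $e^{S_kA(y)}$ of these preimages are at least $e^{-kR}$ and add up to
$1$. Hence $S_kA\le\log(1-e^{-kR})$ everywhere, and we integrate against $\mu_A$.
\end{proof}

\subsection{Markov measures}

In Sections \ref{sec:rate} and \ref{sec:curv}, $\Omega$ is a one-sided subshift
given by a primitive transition matrix, and we use the classical thermodynamical
formalism freely \cite{PP}. Let $\F_n$ be the space of functions of
$x_0,\dots,x_n$. For $n\ge1$ we have $N(\F_n)\subset\F_n$, and $\M_n=\N\cap\F_n$
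corresponds to a linear subspace of $\Q$.

For an admissible word $e$ of length $n+1$, let $e'$ be $e$ without its first
letter. A point of $\M_n$ is determined by the masses $q(e)$ of the cylinders
$[e]$. The vector $q$ can be any positive probability vector whose two marginals
on words $v$ of length $n$ agree; we write $q(v)$ for this marginal. The
normalized potential is $\log p$, where $p(e)=q(e)/q(e')$. By \eqref{eq:tangent},
the squared speed of a path is
\begin{equation}\label{eq:fisher}
\sum_e q(e)\big(\partial_t\log p(e)\big)^2
=\sum_v q(v)\sum_{e'=v}\frac{\dot p(e)^2}{p(e)} .
\end{equation}

\section{Absence of geodesics}\label{sec:geod}

The geodesic equation can be written as one linear identity satisfied by all the
functions $G_\eta$. We show that it then holds for their squares, and that this
is impossible for a non-constant path.

\subsection{Squares of integrals are limits of integrals}

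\begin{lemm}\label{lemm:square}
Let $\varphi\in\X$ and $\eta_k=\varphi\cdot\varphi\circ T^k$. Then
$G_{\eta_k}\to G_\varphi^2$ locally uniformly on $\X$, together with the first
two derivatives.
\end{lemm}

\begin{proof}
The operator $R_A:f\mapsto\Lop_{N(A)}f-\int f\,\dd\mu_A$ depends analytically on
$A$ and has spectral radius less than $1$. We have
\[G_{\eta_k}(A)-G_\varphi(A)^2=\int\varphi\cdot R_A^k\varphi\,\dd\mu_A .\]
Given $A_0$, choose $l$ with $\|R_{A_0}^l\|<\frac12$. For $A$ near $A_0$ we get
$\|R_A^k\|\le K2^{-k/l}$. By the Leibniz rule, the right-hand side and its first
two derivatives are $O(k^22^{-k/l})$ near $A_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main:geod}}

We treat both metrics at once by writing them as $wg$, with $w=1$ or $w=1/\ent$.
By \eqref{eq:Dh} we have $Dw_A(\eta)=\langle W(A),\eta\rangle_A$, where $W(A)=0$
or $W(A)=A/\ent(A)^2$.

Let $(A_t)$ be a geodesic. In the linear space $\Q$, consider the variations
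$A_t+s\chi(t)\eta$, where $\eta\in\X$ and $\chi$ is smooth with compact support.
The first variation of the energy $\int w|\dot A|^2\dd t$ is
\[\int\Big(2w\,\dot\chi\,\langle\dot A,\eta\rangle
 +\chi\,w\,D^3P(\dot A,\dot A,\eta)+\chi\,|\dot A|^2\langle W,\eta\rangle\Big)\dd t .\]
It vanishes for all $\chi$. By \eqref{eq:DG}, this says that $f=G_\eta$ satisfies
\begin{equation}\label{eq:EL}
\frac{\dd}{\dd t}\big(2w\,Df(\dot A)\big)=w\,D^2f(\dot A,\dot A)+|\dot A|^2Df(W)
\end{equation}
in the sense of distributions. By Lemma \ref{lemm:square}, $f=G_\varphi^2$
satisfies \eqref{eq:EL} too.

Set $u(t)=G_\varphi(A_t)$ and let $r(t)$ be the right-hand side of \eqref{eq:EL}
for $f=G_\varphi$. Then $2w\dot u$ is $C^1$ with derivative $r$. For
$f=G_\varphi^2$ the left-hand side of \eqref{eq:EL} is therefore
$2ur+4w\dot u^2$, while the right-hand side is $2ur+2w\dot u^2$. Hence
$\dot u=\langle\varphi,\dot A\rangle_A=0$. As $\varphi$ is arbitrary, the path is
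constant.

Suppose now that $wg$ has a Levi-Civita connection $\nabla$ near $A$. The Koszul
formula for constant vector fields $\zeta,\eta$ on $\Q$ reads
\[2w\langle\nabla_\zeta\zeta,\eta\rangle
=w\,D^3P(\zeta,\zeta,\eta)+2Dw(\zeta)\langle\zeta,\eta\rangle-|\zeta|^2\langle W,\eta\rangle .\]
So there is a $\Gamma\in\X$ such that $D^2f_A(\zeta,\zeta)=Df_A(\Gamma)$ for all
$f=G_\eta$. By Lemma \ref{lemm:square} this holds for $f=G_\varphi^2$ as well as
for $f=G_\varphi$. Comparing the two gives $\langle\varphi,\zeta\rangle_A^2=0$ for
all $\varphi$, which is false for $\zeta\notin\Cob$. \qed

\medskip
A Riemannian manifold of finite positive dimension has non-constant geodesics, so
we have also proved that $\dim\Q=\infty$.

\begin{rema}\label{rema:LR}
The arXiv versions of \cite{LR1,LR2} use the rule
$\frac{\dd}{\dd t}\int\varphi\,\dd\mu_{A+t\zeta}\big|_{t=0}=\int\varphi\zeta\,\dd\mu_A$
for $\zeta\in T_A\N$, and apply it to functions $\varphi$ which are not tangent
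to $\N$. This drops the terms $k\ge1$ in \eqref{eq:tangent}. On
$\{-1,1\}^{\mathbb N}$, with $A=-\log2$, $\zeta=x_0$ and $\varphi=x_1$, the
left-hand side is $1$ and the right-hand side is $0$. The missing long-range
correlations are what produces Theorems \ref{main:geod} and \ref{main:curv}.
\end{rema}

\section{Shortening a family of potentials}\label{sec:short}

Theorem \ref{main:flex} and Corollary \ref{main:zero} will follow from the next
statement.

\begin{prop}\label{prop:short}
Let $(M,g_0)$, $F$ and $\delta$ be as in Theorem \ref{main:flex}, and let
$\delta'>0$. There is a smooth map $C:M\to\N$ such that
\[\sup_{s\in M}\|C(s)-F(s)\|_\infty\le\delta,\qquad
C^*g\le\delta'g_0,\qquad C^*\tilde g\le\delta'g_0 .\]
If $F$ is constant near each point of a finite set $Z$, we can ask that $C=F$
on $Z$.
\end{prop}

By Lemma \ref{lemm:entropy} it is enough to bound $C^*g$. The potential $C(s)$
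will describe a process with a hidden phase $i\in\{1,\dots,r\}$. In phase $i$ it
follows a potential $A_i(s)$, and with a small probability $\varepsilon$ at each
step the phase is drawn afresh from a law $\pi(s)$.

In this section a dot denotes the derivative along a unit tangent vector of $M$.
Suprema are taken over all these vectors, and over $\Omega$ where relevant. We
write $\Delta$ for the set of positive probability vectors in $\R^r$.

\subsection{Phases and weights}

\begin{lemm}\label{lemm:phases}
There are smooth maps $A_1,\dots,A_r:M\to\N$ and $\pi:M\to\Delta$ such that
$A_i=F$ on $Z$, $\|A_i(s)-F(s)\|_\infty\le\delta$ for all $i$ and $s$, and
\[\sup\ \sum_i\pi_i\|\dot A_i\|_\infty^2\le\delta'/3 .\]
\end{lemm}

\begin{proof}
Cover $M$ by open sets $U_1,\dots,U_r$ on each of which $F$ oscillates by at most
$\delta$ in the uniform norm, and such that $F$ is constant on those that meet
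$Z$. Pick $s_i\in U_i$. Let $(\chi_i)$ be a smooth partition of unity with
$\supp\chi_i\subset U_i$. Let $\theta_i:M\to[0,1]$ be smooth, supported in $U_i$
and equal to $1$ near $\supp\chi_i$. Define
\[e^{A_i(s)}=\theta_i(s)\,e^{F(s_i)}+\big(1-\theta_i(s)\big)\sum_j\chi_j(s)\,e^{F(s_j)} .\]
This is a convex combination of those $e^{F(s_j)}$ for which $s\in U_j$. Hence
$A_i(s)$ is normalized, within $\delta$ of $F(s)$, and equal to $F(s)$ if $s\in Z$.

Set $\pi_i=(\chi_i+\tau)/(1+r\tau)$. On $\supp\chi_i$ we have $\dot A_i=0$, and
elsewhere $\pi_i\le\tau$. Since the $A_i$ do not depend on $\tau$, the last bound
holds for small $\tau>0$.
\end{proof}

\subsection{The filter}

Fix $\varepsilon\in(0,1)$. For $s\in M$ we define by induction functions
$w^k,u^k:\Omega\to\Delta$ and potentials $C_k$, starting from the constant
function $w^0=\pi$:
\begin{equation}\label{eq:filter}
e^{C_k}=\sum_i(w_i^k\circ T)\,e^{A_i},\qquad
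u_i^k=(w_i^k\circ T)\,e^{A_i-C_k},\qquad
w^{k+1}=(1-\varepsilon)u^k+\varepsilon\pi .
\end{equation}
By (H1) and (H2), $C_k$ and the components of $u^k$ and $w^k$ belong to $\X$ and
depend smoothly on $s$. Summing over the preimages of a point, we find
\begin{equation}\label{eq:martingale}
\Lop_{C_k}\one=\one,\qquad \Lop_{C_k}u_i^k=w_i^k .
\end{equation}
Moreover $\min_iA_i\le C_k\le\max_iA_i$ pointwise. So each $C_k$ is a smooth map
$M\to\N$, within $\delta$ of $F$ and equal to $F$ on $Z$.

The next lemma says that the filter forgets its initial value. The use of
Hilbert's metric for this purpose is standard in filtering theory \cite{AZ}.

\begin{lemm}\label{lemm:forget}
The $w^k$ take their values in a fixed compact subset of $\Delta$, the
$\dot w^k$ are uniformly bounded, and
\[\sup|w^{k+1}-w^k|+\sup|\dot w^{k+1}-\dot w^k|\longrightarrow0 .\]
\end{lemm}

\begin{proof}
The first claim holds because $w_i^k\ge\varepsilon\pi_i$. Use $z=\log w$ to
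identify $\Delta$ with $\R^r/\R\one$. Hilbert's projective metric becomes the
norm $\|z\|=\max_iz_i-\min_iz_i$. The recursion \eqref{eq:filter} reads
$z^{k+1}(y)=\Phi_y(z^k(Ty))$, where $\Phi_y$ is the projective action of the
matrix with entries
\[\big((1-\varepsilon)\delta_{ij}+\varepsilon\pi_i\big)\,e^{A_j(y)} .\]
These entries stay in a compact subset of $(0,\infty)$, and their derivatives in
$s$ are bounded. By Birkhoff's theorem \cite{Birkhoff}, all the $\Phi_y$ are
$\rho$-Lipschitz for one $\rho<1$. Hence $\sup\|z^{k+1}-z^k\|\le K\rho^k$.

Differentiating in $s$ gives
\[\dot z^{k+1}(y)=D\Phi_y\big(z^k(Ty)\big)\,\dot z^k(Ty)+\dot\Phi_y\big(z^k(Ty)\big).\]
Here $\|D\Phi_y\|\le\rho$, and both $D\Phi_y$ and $\dot\Phi_y$ are bounded and
Lipschitz on bounded sets, uniformly in $y$ and $s$. It follows first that
$\sup\|\dot z^k\|$ is bounded. It then follows that
$b_k=\sup\|\dot z^{k+1}-\dot z^k\|$ satisfies $b_k\le\rho b_{k-1}+K\rho^k$, so
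that $b_k\to0$.
\end{proof}

\subsection{Bounding the variance}

For $w$ with values in $\Delta$ and depending on $s$, let
$J(w)=\sum_i\dot w_i^2/w_i$ be its Fisher information.

\begin{lemm}\label{lemm:info}
We have
\[\limsup_{k\to\infty}\ \sup\,|\dot C_k|^2_{C_k}
\le\varepsilon\sup J(\pi)+\sup\sum_i\pi_i\|\dot A_i\|_\infty^2 .\]
\end{lemm}

\begin{proof}
Fix $x\in\Omega$. The numbers
\[m(i,y)=w_i^k(x)\,e^{A_i(y)}=e^{C_k(y)}\,u_i^k(y),\qquad 1\le i\le r,\quad Ty=x,\]
form a probability vector. We compute $\sum\dot m^2/m$ from each of the two
factorizations. The cross terms vanish, because $\sum_ye^{A_i(y)}=1$ and
$\sum_iu_i^k(y)=1$ for all $s$. This gives the chain rule
\[J(w^k)+\sum_iw_i^k\,\Lop_{A_i}(\dot A_i^2)
=\Lop_{C_k}(\dot C_k^2)+\Lop_{C_k}\big(J(u^k)\big).\]
Integrate against $\mu=\mu_{C_k}$. As $\dot C_k$ is tangent to $\N$, we have
$|\dot C_k|^2_{C_k}=\int\dot C_k^2\,\dd\mu$, and so
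\begin{equation}\label{eq:twoterms}
|\dot C_k|_{C_k}^2\le\int\big(J(w^k)-J(u^k)\big)\dd\mu
+\sum_i\|\dot A_i\|_\infty^2\int w_i^k\,\dd\mu .
\end{equation}

The function $(a,b)\mapsto b^2/a$ is convex for $a>0$. By \eqref{eq:filter} this
yields $J(w^{k+1})\le J(u^k)+\varepsilon J(\pi)$. The first term of
\eqref{eq:twoterms} is thus at most
\[\varepsilon J(\pi)+\sup|J(w^k)-J(w^{k+1})| .\]
For the second term, \eqref{eq:filter} and \eqref{eq:martingale} give
$\int w_i^{k+1}\dd\mu=(1-\varepsilon)\int w_i^k\,\dd\mu+\varepsilon\pi_i$, whence
\[\int w_i^k\,\dd\mu\le\pi_i+\varepsilon^{-1}\sup|w^{k+1}-w^k| .\]
In both bounds the last summand tends to $0$ by Lemma \ref{lemm:forget}.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Proposition \ref{prop:short}]
Take $A_i$ and $\pi$ from Lemma \ref{lemm:phases}, and then $\varepsilon$ such
that $\varepsilon\sup J(\pi)\le\delta'/3$. By Lemma \ref{lemm:info}, $C=C_k$ has
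the required properties for large $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:zero}]
Reparametrize the path so that it is constant near both ends, and apply
Proposition \ref{prop:short} with $M=[0,1]$ and $Z=\{0,1\}$. The new path has
length at most $\sqrt{\delta'}$. Any two points are joined by some path, since
$\Q$ is a vector space.
\end{proof}

For Theorem \ref{main:flex} we use Gromov's isometric immersion theorem
\cite[Section 3.1.7]{Gromov}, in the following form. \emph{Let $(M,g_0)$ be a
closed smooth Riemannian manifold of dimension $m$, and $(E,g_1)$ a smooth
Riemannian manifold of finite dimension at least $(m+2)(m+3)/2$. Then every
smooth map $f:M\to E$ with $f^*g_1<g_0$ is a uniform limit of smooth isometric
immersions.}

\begin{proof}[Proof of Theorem \ref{main:flex}]
We may assume that $M$ is closed, since $F$ and $g_0$ extend to the double of
$M$. Let $C$ be given by Proposition \ref{prop:short}, with $\delta/2$ in place of
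$\delta$ and with $\delta'=1/2$. We view it as a smooth map to the Banach space $\Q$.

Using a partition of unity and Fourier series in charts, approximate $C$ in the
$C^1$ topology by a smooth map $f$ with values in a finite-dimensional subspace
$E\subset\Q$. By compactness of $M$, we still have $f^*g<g_0$ and
$f^*\tilde g<g_0$ if the approximation is close enough. Since $\dim\Q=\infty$, we
can enlarge $E$ to any finite dimension we need. Both metrics restrict to
Riemannian metrics on $E$.

Gromov's theorem now gives isometric immersions $M\to E$ that are as close to $C$
as we wish in the norm of $\Q$. As $N:\Q\to\N$ is continuous and $C(M)$ is
compact, their normalizations are eventually within $\delta/2$ of $C$ in the
uniform norm.
\end{proof}

\begin{rema}
The uniform norm cannot be replaced by the norm of $\X$ in Theorem
\ref{main:flex}. Near a compact subset of $\X$ we have $|\varphi|_A\le K$, so by
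\eqref{eq:DG} the variation of $G_\varphi$ along a path in that neighborhood is at
most $K$ times its length.
\end{rema}

\subsection{Anosov flows}

Let $(\phi_t)$ be a transitive Anosov flow and $\X$ a space of H\"older
functions. We recall that $P$ is analytic on $\X$, that $DP_A$ is the unique
equilibrium state $\mu_A$, that $\mu_A$ has positive entropy, and that the
entropy $\ent(\nu)$ is upper semicontinuous \cite{BR,PP}. The pressure metric on
$\{P=0\}$ is $D^2P_A/\ent(\mu_A)$ \cite{BCLS}. A path $(C_t)$ in $\X$ gives the
path $C_t-P(C_t)$ in $\{P=0\}$.

\begin{proof}[Proof of Theorem \ref{main:flows}]
Let $P(A)=P(B)=0$. The average $A_n=\frac1n\int_0^nA\circ\phi_t\,\dd t$ is
cohomologous to $A$, and we define $B_n$ likewise. Since $\mu_A$ is the only
equilibrium state and has positive entropy, $\int A\,\dd\nu<0$ for every
invariant probability $\nu$. The same holds for $B$. Hence the H\"older function
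$C_n=\max(A_n,B_n)$ satisfies $C_n\le-c$ for all large $n$.

We claim that $P(C_n)\to0$ along $n=2^j$. Since
$C_{2n}\le\frac12(C_n+C_n\circ\phi_n)$, the upper semicontinuous functions
$\nu\mapsto\ent(\nu)+\int C_{2^j}\,\dd\nu$ decrease with $j$. Their maxima
$P(C_{2^j})$ therefore converge to the supremum of their limit. By Birkhoff's
ergodic theorem, this limit is the average of
$\ent(\nu')+\max(\int A\,\dd\nu',\int B\,\dd\nu')$ over the ergodic components
$\nu'$ of $\nu$, so it is at most $0$. As $P(C_n)\ge P(A_n)=0$, the claim follows.

Let $f(t)=P(A_n+t(C_n-A_n))$ for $t\in[0,1]$, and $L=\|A-B\|_\infty$. Then
$f(0)=0$ and $0\le f'\le L$. Along this segment the potentials are at most $-c$
and have non-negative pressure, so the entropy is at least $c$. For $\tau>0$,
\[\int_0^1(1-t+\tau)f''(t)\,\dd t=f(1)-f'(0)+\tau\big(f'(1)-f'(0)\big)\le P(C_n)+\tau L .\]
By the Cauchy--Schwarz inequality, the length of the segment is at most
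\[c^{-1/2}\int_0^1\sqrt{f''}\,\dd t\le c^{-1/2}\sqrt{\big(P(C_n)+\tau L\big)\log(1+1/\tau)} .\]
The same bound holds for the segment from $B_n$ to $C_n$. Let $n=2^j\to\infty$,
and then $\tau\to0$.
\end{proof}

\section{The speed of the collapse for Markov measures}\label{sec:rate}

We now prove Theorem \ref{main:rate}. The upper bounds come from mixing two
measures that are almost mutually singular. The lower bounds come from the cost
of changing a single transition probability.

\subsection{The length of a mixture}

Define the \emph{overlap} of $q_0,q_1\in\M_n$ as
$\omega=\sum_v\min(q_0(v),q_1(v))$, the sum being over words of length $n$. The
function $\Psi(\omega)=3\sqrt\omega\,(2+\log(1/\omega))$ is increasing on $(0,1]$.

\begin{lemm}\label{lemm:mixture}
The path $q_t=(1-t)q_0+tq_1$ has $g$-length at most $\Psi(\omega)$. Along it, the
entropy is at least $\min(\ent(q_0),\ent(q_1))$.
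\end{lemm}

\begin{proof}
Fix a word $v$ and set $a=q_0(v)$, $b=q_1(v)$ and $m=(1-t)a+tb$. On the words $e$
with $e'=v$, we have $p_t=(1-\sigma)p_0+\sigma p_1$, where $\sigma=tb/m$ and
$\dot\sigma=ab/m^2$. Moreover
\[\sum_{e'=v}\frac{(p_1(e)-p_0(e))^2}{p_t(e)}
\le\sum_{e'=v}\frac{p_1(e)^2+p_0(e)^2}{p_t(e)}
\le\frac1\sigma+\frac1{1-\sigma}=\frac{m^2}{t(1-t)ab}.\]
So the contribution of $v$ to \eqref{eq:fisher} is at most $ab/(t(1-t)m)$.

For $t\le\frac12$ we have both $m\ge t\max(a,b)$ and $m\ge a/2$. Summing over $v$,
the squared speed is at most $\min(2\omega/t^2,\,4/t)$. Splitting the integral at
$t=\omega/2$, the first half of the path has length at most
$\sqrt{2\omega}\,(2+\log(1/\omega))$. The second half is symmetric.

The last claim holds because $\ent(q)=-\sum_eq(e)\log\big(q(e)/q(e')\big)$ is
concave in $q$.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Upper bound for the diameter]
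Let $q_0,q_1\in\M_n$. For large $n$, the map $T^n$ has at least $ce^{n\htop}$
fixed points, which form at least $ce^{n\htop}/n$ orbits. Such a point is
determined by its first $n$ letters, so different orbits use disjoint sets of
words of length $n$. Hence there is an orbit $\gamma$ whose set of words $U$
satisfies
\[q_0(U)+q_1(U)\le Kne^{-n\htop}.\]
Let $q_\gamma$ be the vector of cylinder masses of the invariant probability on
$\gamma$. For $\tau\in(0,1)$, the point $q_2=(1-\tau)q_\gamma+\tau q_0$ lies in
$\M_n$, and its overlap with $q_i$ is at most $q_i(U)+\tau$ for $i=0,1$. Going
through $q_2$ and letting $\tau\to0$, we obtain
\[d_n(q_0,q_1)\le2\Psi\big(Kne^{-n\htop}\big)=O\big(n^{3/2}e^{-n\htop/2}\big).\qedhere\]
\end{proof}

For $A,B\in\X$, set
$\lambda(A,B)=\limsup\frac1n\log\tilde d_n(A^{(n)},B^{(n)})$. The triangle
inequality gives $\lambda(A,B)\le\max(\lambda(A,C),\lambda(C,B))$.

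\begin{lemm}\label{lemm:chernoff}
If $P(A)=P(B)=0$ and $\alpha\in(0,1)$, then
$\lambda(A,B)\le\frac12P\big((1-\alpha)A+\alpha B\big)$.
\end{lemm}

\begin{proof}
Let $C=(1-\alpha)A+\alpha B$. By the Gibbs property of $\mu_A$, $\mu_B$ and
$\mu_C$, every word $v$ of length $n$ satisfies
\[\min(\mu_A[v],\mu_B[v])\le\mu_A[v]^{1-\alpha}\mu_B[v]^\alpha\le Ke^{nP(C)}\mu_C[v].\]
So the overlap of $A^{(n)}$ and $B^{(n)}$ is at most $Ke^{nP(C)}$. The entropies
of $A^{(n)}$ and $B^{(n)}$ are at least $\ent(A)$ and $\ent(B)$, and we apply
Lemma \ref{lemm:mixture}.
\end{proof}

\begin{proof}[Upper bound for the exponent]
Let $A,B\in\N$ and $\varepsilon>0$. Periodic measures are dense among invariant
measures \cite{Sigmund}. So there are a periodic orbit $\gamma$, with invariant
probability $\delta_\gamma$, and an $\alpha\in(0,1)$ such that
\[(1-\alpha)\int A\,\dd\delta_\gamma<-\beta(A)+\varepsilon .\]
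Choose $\varphi\in\X$ with $\varphi\le0$, vanishing exactly on $\gamma$. By the
variational principle and the upper semicontinuity of entropy,
$P(f+s\varphi)\to\int f\,\dd\delta_\gamma$ as $s\to+\infty$, for each $f\in\X$.
Set $A_s=s\varphi-P(s\varphi)$. Since $P(s\varphi)\ge0$, Lemma
\ref{lemm:chernoff} gives, for large $s$,
\[2\lambda(A,A_s)\le P\big((1-\alpha)A+\alpha s\varphi\big)<-\beta(A)+\varepsilon .\]
In the same way we find $\gamma'$, $\varphi'$ and $B_s$ with
$2\lambda(B,B_s)<-\beta(B)+\varepsilon$.

If $\gamma=\gamma'$ we take $\varphi=\varphi'$, so that $A_s=B_s$. Otherwise
$\varphi+\varphi'\le-c$, and Lemma \ref{lemm:chernoff} with $\alpha=\frac12$ gives
$2\lambda(A_s,B_s)\le\htop-cs/2$, which tends to $-\infty$. In both cases,
passing through $A_s$ and $B_s$ shows that
\[2\lambda(A,B)\le-\min(\beta(A),\beta(B))+\varepsilon .\]
Since $d_n\le\sqrt{\htop}\,\tilde d_n$, this bounds the exponent of $d_n$ as well.
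\end{proof}

\subsection{Lower bounds}

\begin{lemm}\label{lemm:lower}
Let $A\ne B$ in $\N$. For all large $n$,
\[d_n\big(A^{(n)},B^{(n)}\big)\ge\frac cn\exp\Big(\frac12\min_\Omega S_nA\Big).\]
\end{lemm}

\begin{proof}
We view $A^{(n)}$ as a normalized potential. On each cylinder of length $n+1$,
the value of $e^{A^{(n)}}$ is an average of the values of $e^A$. Thus
$\|A^{(n)}-A\|_\infty$ tends to $0$ exponentially fast, and similarly for $B$. For
large $n$, the point $B^{(n)}$ is therefore outside
\[\mathcal U=\{C\in\M_n:\|C-A^{(n)}\|_\infty\le1/n\}.\]

Choose $l$ such that the $l$-th power of the transition matrix is positive. Then
each cylinder $[e]$ of length $n+1$ contains a preimage of every point under
$T^{n+l}$. For $C\in\mathcal U$ we have $\|C-A\|_\infty\le K/n$, and so
\[\mu_C[e]=\int\Lop_C^{n+l}\one_{[e]}\,\dd\mu_C
\ge\exp\big(\min S_{n+l}C\big)\ge c\exp\big(\min S_nA\big).\]
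By \eqref{eq:fisher}, a path in $\mathcal U$ satisfies
$|\dot C|_C^2\ge c\exp(\min S_nA)\,\|\dot C\|_\infty^2$. To leave $\mathcal U$ from
$A^{(n)}$, it must travel at least $1/n$ in the uniform norm.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main:rate}]
For $A\in\N$ we have $\frac1n\min S_nA\to\min_\nu\int A\,\dd\nu=-\beta(A)$. Apply
Lemma \ref{lemm:lower}, then exchange $A$ and $B$. This gives the lower bound on
the exponent of $d_n$, and therefore on that of $\tilde d_n$.

For the diameter, take $A=N(0)$ and any fixed $B\ne A$. This $A$ differs from
$-\htop$ by a coboundary, so that $S_nA\ge-n\htop-K$.
\end{proof}

\section{Explicit computation of the curvature}\label{sec:curv}

In this last section we prove Theorem \ref{main:curv}. We fix $A\in\M_m$ with
$m\ge1$, and all integrals are taken with respect to $\mu_A$. For $n\ge m$ the
tangent space of $\M_n$ at $A$ is $V_n=\F_n\cap\ker\Lop_A$, and the metric on it
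is that of $L^2(\mu_A)$.

\subsection{The third derivative of the pressure}

In the linear coordinates of $\Q$, the metric of $\M_n$ is the Hessian of $P$.
For $\zeta,\eta\in V_m$, let $\Gamma_{\zeta\eta}\in V_n$ be the vector that
represents the linear form $D^3P_A(\zeta,\eta,\cdot)$ on $V_n$. The curvature
formula for Hessian metrics \cite{Totaro} states that, for an orthonormal pair
$\zeta,\eta$,
\begin{equation}\label{eq:hessian}
4K_n=\int\big(\Gamma_{\zeta\eta}^2-\Gamma_{\zeta\zeta}\Gamma_{\eta\eta}\big).
\end{equation}

\begin{lemm}\label{lemm:third}
For $\zeta,\eta,\xi\in\ker\Lop_A$,
\[D^3P_A(\zeta,\eta,\xi)=\langle\zeta\eta,\xi\rangle_A
+\sum_{k\ge1}\int\xi\,\big(\zeta\cdot\eta\circ T^k+\eta\cdot\zeta\circ T^k\big).\]
\end{lemm}

\begin{proof}
Let $f_t=1+tf_1+t^2f_2+\cdots$ be the leading eigenfunction of $\Lop_{A+t\zeta}$,
normalized by $\int f_t=1$. Expanding
$\Lop_A(e^{t\zeta}f_t)=e^{P(A+t\zeta)}f_t$ to second order gives $f_1=0$ and
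\[f_2=\frac12\sum_{k\ge1}\Lop_A^k\big(\zeta^2-|\zeta|_A^2\big).\]
Integrating the same equation gives $e^{P(A+t\zeta)}=\int e^{t\zeta}f_t$. The
terms of order three yield
\[D^3P_A(\zeta,\zeta,\zeta)=\int\zeta^3+6\int\zeta f_2
=\int\zeta^3+3\sum_{k\ge1}\int\zeta^2\cdot\zeta\circ T^k .\]
Polarize this identity and use \eqref{eq:tangent} with $\varphi=\zeta\eta$.
\end{proof}

Let $\E_n$ be the conditional expectation given $x_0,\dots,x_n$. Since $\mu_A$ is
stationary and $m$-step Markov,
\begin{equation}\label{eq:markov}
\E_n(f\circ T^j)=(\E_{n-j}f)\circ T^j\qquad\text{for }0\le j\le n-m+1 .
\end{equation}
Define
\[Z_n=\sum_{k\ge1}\E_n(\zeta\circ T^k),\qquad Y_n=\sum_{k\ge1}\E_n(\eta\circ T^k).\]
These series converge by exponential mixing. By \eqref{eq:markov} with $j=1$,
they depend only on $x_1,\dots,x_n$. Their products with $\zeta$ or $\eta$
therefore lie in $V_n$. Let $\rho_{\zeta\eta}\in V_m$ be the projection of the
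product $\zeta\eta$ along $\Cob$; it does not depend on $n$. Lemma
\ref{lemm:third} now says that
\begin{equation}\label{eq:gamma}
\Gamma_{\zeta\eta}=\rho_{\zeta\eta}+\zeta Y_n+\eta Z_n,\qquad
\Gamma_{\zeta\zeta}=\rho_{\zeta\zeta}+2\zeta Z_n,\qquad
\Gamma_{\eta\eta}=\rho_{\eta\eta}+2\eta Y_n .
\end{equation}

\subsection{The increments of the curvature}

Insert \eqref{eq:gamma} in \eqref{eq:hessian}. The terms that are linear in
$(Y_n,Z_n)$ are integrals of $Y_n$ or $Z_n$ against fixed elements of $\F_m$. They
do not depend on $n$, because $\E_mY_n=Y_m$ and $\E_mZ_n=Z_m$. The quadratic terms
combine into a square:
\[4K_n=\int(\zeta Y_n-\eta Z_n)^2+\text{a constant independent of }n .\]
The sequence $(\zeta Y_n-\eta Z_n)_{n\ge m}$ is a martingale, so $4(K_{n+1}-K_n)$
is the squared norm of its increment.

To compute this increment, set $j=n+1-m$. The terms $k<j$ cancel in
$Z_{n+1}-Z_n$. Applying \eqref{eq:markov} to the others gives
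\[Z_{n+1}-Z_n=\zeta^*\circ T^j,\qquad\text{where}\quad
\zeta^*=\sum_{i\ge0}(\E_m-\E_{m-1})(\zeta\circ T^i).\]
Define $\eta^*$ in the same way. Then
\begin{equation}\label{eq:increment}
K_{n+1}-K_n=\frac14\int\big(\zeta\cdot\eta^*\circ T^j-\eta\cdot\zeta^*\circ T^j\big)^2\ge0 .
\end{equation}

The pair $\zeta^*,\eta^*$ is orthonormal in $L^2(\mu_A)$. Indeed, with
$f=\sum_{i\ge0}\E_{m-1}(\zeta\circ T^i)$, formula \eqref{eq:markov} gives
$\zeta^*=\zeta+f\circ T-f$. So $\zeta^*$ and $\eta^*$ are equal to $\zeta$ and
$\eta$ modulo $\Cob$. They lie in $\F_m$ and are killed by $\E_{m-1}$. By
\eqref{eq:markov} again, their compositions with $T^k$ are orthogonal to $\F_m$
for all $k\ge1$. Only the first term of \eqref{eq:cov} survives, which proves the
assertion.

Expanding the square in \eqref{eq:increment} and using exponential mixing, we get
\[4(K_{n+1}-K_n)=\int\zeta^2\int(\eta^*)^2+\int\eta^2\int(\zeta^*)^2
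-2\int\zeta\eta\int\zeta^*\eta^*+O(\theta^n)=2+O(\theta^n).\]
Summing over $n$ proves Theorem \ref{main:curv} for $g$.

\subsection{The pressure metric}

Write $\tilde g=e^{2u}g$ with $u=-\frac12\log\ent$. The formula for a conformal
change of metric in $\M_n$ is
\[\tilde K_n/\ent(A)=K_n-\Hess u(\zeta,\zeta)-\Hess u(\eta,\eta)
+Du(\zeta)^2+Du(\eta)^2-|\nabla u|_A^2 .\]
By \eqref{eq:Dh}, the gradient of $u$ at $A$ is the class of $A/(2\ent(A))$. It is
tangent to $\M_m$, hence the same in every $\M_n$. Also
$\Hess u(\zeta,\zeta)=D^2u(\zeta,\zeta)-\frac12D^3P(\zeta,\zeta,\nabla u)$. So
$\tilde K_n/\ent(A)-K_n$ does not depend on $n$, which completes the proof of
Theorem \ref{main:curv}. \qed

\begin{exem}
On $\{-1,1\}^{\mathbb N}$, take $A=-\log2$, $m=1$, $\zeta=x_0$ and $\eta=x_0x_1$.
Then $\rho_{\zeta\eta}=x_0$, $\rho_{\eta\eta}=0$, $Z_1=x_1$ and $Y_1=0$. In $\M_1$
we get $\Gamma_{\zeta\eta}=2x_0$ and $\Gamma_{\eta\eta}=0$, so $K_1=1$. This agrees
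with the value $1/(2-x-y)$ found in \cite{GKLM}, at transition probabilities
$x=y=\frac12$. Next, $\zeta^*=x_1$ and $\eta^*=x_0x_1$, so \eqref{eq:increment}
gives $K_{n+1}-K_n=\frac14\int(x_n-x_1)^2$. Hence $K_n=n/2$ exactly, for all
$n\ge2$.
\end{exem}

The distance of $\N$ retains nothing of the dynamics, but the metric tensor may
retain a great deal. We leave open the following.

\begin{ques}
Let two mixing subshifts of finite type have isometric manifolds $(\N,g)$. Are
their natural extensions conjugate, possibly after reversing time?
\end{ques}

\begin{thebibliography}{BHMM}

\bibitem[ACR]{ACR} T.~Aougab, M.~Clay and Y.~Rieck, \emph{Thermodynamic metrics on
outer space}, Ergodic Theory Dynam. Systems 43 (2023); arXiv:2009.13314.

\bibitem[AZ]{AZ} R.~Atar and O.~Zeitouni, \emph{Exponential stability for nonlinear
filtering}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997).

\bibitem[Bir]{Birkhoff} G.~Birkhoff, \emph{Extensions of Jentzsch's theorem},
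Trans. Amer. Math. Soc. 85 (1957).

\bibitem[BHMM]{BHMM} P.-L.~Blayac, U.~Hamenst\"adt, T.~Marty and A.~E.~Monti,
\emph{Hitchin grafting representations II: Dynamics}, arXiv:2407.07748.

\bibitem[BR]{BR} R.~Bowen and D.~Ruelle, \emph{The ergodic theory of Axiom A flows},
Invent. Math. 29 (1975).

\bibitem[BCLS]{BCLS} M.~Bridgeman, R.~Canary, F.~Labourie and A.~Sambarino,
\emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. 25 (2015).

\bibitem[GKLM]{GKLM} P.~Giulietti, B.~R.~Kloeckner, A.~O.~Lopes and D.~Marcon,
\emph{The calculus of thermodynamical formalism}, J. Eur. Math. Soc. 20 (2018).
Numbering refers to the August 2015 preprint, arXiv:1508.01297.

\bibitem[Gro]{Gromov} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[Isr]{Israel} R.~B.~Israel, \emph{Convexity in the theory of lattice gases},
Princeton University Press, 1979.

\bibitem[L\^e]{Le} H.~V.~L\^e, \emph{Statistical manifolds are statistical models},
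J. Geom. 84 (2005).

\bibitem[LR1]{LR1} A.~O.~Lopes and R.~O.~Ruggiero, \emph{The sectional curvature of
the infinite dimensional manifold of H\"older equilibrium probabilities},
arXiv:1811.07748.

\bibitem[LR2]{LR2} A.~O.~Lopes and R.~O.~Ruggiero, \emph{Geodesics and dynamical
information projections on the manifold of H\"older equilibrium probabilities},
arXiv:2203.09677.

\bibitem[McM]{McM} C.~T.~McMullen, \emph{Thermodynamics, dimension and the
Weil--Petersson metric}, Invent. Math. 173 (2008).

\bibitem[MM]{MM} P.~W.~Michor and D.~Mumford, \emph{Vanishing geodesic distance on
spaces of submanifolds and diffeomorphisms}, Doc. Math. 10 (2005).

\bibitem[Nag]{Nagaoka} H.~Nagaoka, \emph{The exponential family of Markov chains and
its information geometry}, arXiv:1701.06119.

\bibitem[PP]{PP} W.~Parry and M.~Pollicott, \emph{Zeta functions and the periodic
orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

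\bibitem[Sig]{Sigmund} K.~Sigmund, \emph{Generic properties of invariant measures for
Axiom A diffeomorphisms}, Invent. Math. 11 (1970).

\bibitem[Tot]{Totaro} B.~Totaro, \emph{The curvature of a Hessian metric},
Internat. J. Math. 15 (2004).

\end{thebibliography}

\end{document}
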